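\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pr}[1]{\begin{proof}[\textbf{\upshape Proof of #1}]}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Global existence and boundedness: a short proof]
{A short proof of global existence and boundedness
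for a fully parabolic chemotaxis system
with indirect signal production in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono and Lauren\c{c}ot showed that the fully parabolic chemotaxis system with
indirect signal production in $\R^4$ is globally solvable when the cell mass is less
than $(8\pi)^2d_1d_2$, where $d_1$ and $d_2$ are the diffusivities of the two chemicals.
We give a short proof, local theory included, which uses no Adams or Brezis--Merle
inequality, no $L^p$-energy estimate and no Moser iteration. The entropy is controlled
by applying Young's inequality to one explicit kernel, and an entropy bound directly
yields a lower bound on the local existence time. We also reprove their boundedness
theorem, with the factor $1/\sqrt3$ in its mass condition raised to $2/3$.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the initial value problem
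\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&\pt_t u-\Del u+\N\cdot(u\N v)=0, && t>0,\ x\in\R^4,\\
&\pt_t v-d_1\Del v+\lm_1v=w, && t>0,\ x\in\R^4,\\
&\pt_t w-d_2\Del w+\lm_2w=u, && t>0,\ x\in\R^4,\\
&(u,v,w)(0)=(u_0,v_0,w_0), && x\in\R^4,
\end{aligned}
\right.
\end{equation}
where $d_1,d_2>0$ and $\lm_1,\lm_2\ge0$. Our aim is to give short, self-contained proofs
of the global existence and boundedness theorems of Hosono--Lauren\c{c}ot \cite{HL}.

In the Keller--Segel model \cite{KS}, cells of density $u$ climb the gradient of a signal
$v$ which they secrete themselves. On the plane, solutions of that model are global when
their mass is below $8\pi$ \cite{CC,Mi}, and also when it equals $8\pi$ \cite{Ho1}.
In \eqref{eq:sys} the signal is produced through an intermediate substance $w$, and the
mass becomes scale invariant in dimension four. For bounded domains and $d_1=d_2=1$,
Fujie--Senba \cite{FS1,FS2} found a Lyapunov functional and identified the threshold
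$(8\pi)^2$ by means of the Adams inequality \cite{Ad}. Finite-time blow-up in a ball above
this threshold was recently obtained by Mao--Liu--Li \cite{MLL}. For the whole space,
global existence below the threshold is due to \cite{HL}, and we know of no other proof.

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^4)$ and $H^s$ for $W^{s,2}(\R^4)$. We set
\[
Z:=L^1\times H^2\times L^2,\quad M:=\|u_0\|_1,\quad \lm:=\min\{\lm_1,\lm_2\},\quad
S_i(t):=e^{t(d_i\Del-\lm_i)}.
\]
For $f\ge0$, Nagai's modified entropy \cite{Na} is used in the form
\[
\cH(f):=\int_{\R^4}h(f)\,dx,\qquad h(a):=(1+a)\log(1+a)-a\in[0,a^2/2].
\]

\begin{defn}[mild solution]
A mild solution to \eqref{eq:sys} on $[0,T)$ is a triplet $(u,v,w)\in C([0,T);Z)$ such that
$t^{1/2}\|u(t)\|_{4/3}$ is bounded on $(0,T')$ for each $T'<T$ and, for $0<t<T$,
\begin{gather*}
u(t)=e^{t\Del}u_0-\int_0^t\N\cdot e^{(t-s)\Del}(u\N v)(s)\,ds,\\
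v(t)=S_1(t)v_0+\int_0^tS_1(t-s)w(s)\,ds,\qquad
w(t)=S_2(t)w_0+\int_0^tS_2(t-s)u(s)\,ds.
\end{gather*}
\end{defn}

Every mild solution in the sense of \cite{HL} is of this kind, see Remark~\ref{rem:def}.
The local theory is the following statement, of which part (ii) is the important one.

\begin{prop}[local well-posedness]\label{prop:local}
Let $(u_0,v_0,w_0)\in Z$ with $u_0\ge0$. On any time interval, \eqref{eq:sys} has at most one
mild solution. There are $T\in(0,\infty]$ and a mild solution on $[0,T)$ with the following
properties.
\begin{enumerate}
\item[(i)] $u,v,w\in C^\infty((0,T);H^k)$ for all $k$. Moreover $u\ge0$ and $\|u(t)\|_1=M$.
\item[(ii)] If $\sup_{t_1\le t<T}\cH(u(t))<\infty$ for some $t_1\in(0,T)$, then $T=\infty$.
If in addition $\lm>0$, then $\sup_{t\ge t_1}\|u(t)\|_\infty<\infty$.
\end{enumerate}
\end{prop}

\medskip
\noindent\textbf{Main theorems.}
The next two statements contain \cite[Theorems~1.2 and~1.3]{HL}.

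\medskip
\noindent\textbf{Existence of global solutions.}

\begin{thm}\label{thm:GE}
Let $d_1,d_2>0$, $\lm_1,\lm_2\ge0$ and $(u_0,v_0,w_0)\in Z$ with $u_0\ge0$. If
\begin{equation}\label{eq:mass}
\|u_0\|_1<(8\pi)^2d_1d_2,
\end{equation}
then \eqref{eq:sys} has a unique mild solution on $[0,\infty)$, and it is classical for $t>0$.
\end{thm}

The additional hypotheses of \cite{HL}, namely finite initial entropy, $w_0\in L^1$ and
$v_0,w_0\ge0$, are not needed. When $v_0,w_0\ge0$, the integral equations show that $v,w\ge0$.

\medskip
\noindent\textbf{Strategy of the proof of Theorem~\ref{thm:GE}.}
We keep the starting point of \cite{HL}: the Fujie--Senba functional written with the modified
entropy. Two tasks remain, and both are carried out differently here.

The first is to control the negative term $-\int uv\,dx$ of this functional. In \cite{HL} this
is done by minimizing the chemical energy, as in \cite{CC}, and invoking a fourth order
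Brezis--Merle inequality for the minimizer, with a separate argument when $\lm_1\lm_2=0$.
We apply Young's inequality to the kernel $\Gamma$ of $(1-\Del)^{-2}$ itself:
\[
\beta\,\|\Gamma*u\|_\infty\le\cH(u)+\int_{\R^4}(e^{\beta\Gamma}-1)\,dx .
\]
The last integral is finite for $\beta<32\pi^2$, and the Cauchy--Schwarz inequality then
produces the threshold \eqref{eq:mass}. What results is an elementary non-endpoint form of the
logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}; exponential integrability of the
kernel is also the fact underlying \cite{BM}. The constants $\lm_1,\lm_2$ only enter
lower order terms, which we leave to Gronwall's lemma, so that no cases arise.

The second task is to pass from an entropy bound to global existence. In \cite{HL} this takes a
logarithmic interpolation inequality, a second entropy estimate, $L^p$-estimates and a Moser
iteration. We simply restart the contraction argument. After elimination of $w$, the signal
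is an explicit linear function of the past of $u$. An entropy bound splits $u$ into a part which
is small in $L^1$ and a bounded part. These two facts give the smallness required by the
contraction, uniformly in the restarting time. The principle that uniform integrability prevents
blow-up is classical for the Keller--Segel system \cite{JL,BDP}. Bai--Liu \cite{BL} obtained a
criterion of this type for the present system in bounded domains, and Wei \cite{Wei} used
non-concentration to continue mild solutions of the parabolic-elliptic Keller--Segel system.
The point here is that the criterion can be read off from the local theory, with no separate
a priori estimate for $v$ or $w$.

Besides elementary inequalities, the proof uses only the smoothing estimates of the heat
semigroup, Sobolev embeddings, and the fact that $H^s\cap L^\infty$ is an algebra for $s\ge0$.

\medskip
\noindent\textbf{Boundedness of solutions.}

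\begin{thm}\label{thm:Bdd}
In the setting of Theorem~\ref{thm:GE}, assume that $\lm_1,\lm_2>0$, $v_0,w_0\in L^1$ and
\begin{equation}\label{eq:mass2}
\|u_0\|_1<\frac23(8\pi)^2d_1d_2 .
\end{equation}
Then, for $1\le p\le\infty$ and $t_1>0$,
\[
\sup_{t\ge t_1}\big(\|u(t)\|_p+\|v(t)\|_p+\|w(t)\|_p\big)<\infty .
\]
The same holds with $t_1=0$ under the necessary condition $u_0,v_0,w_0\in L^p$.
\end{thm}

In \cite{HL} the factor in \eqref{eq:mass2} is $1/\sqrt3<2/3$. Boundedness in the whole range
\eqref{eq:mass}, which is conjectured there, is not proved here. See \cite{Ho2} for the
corresponding question for radial solutions of the planar Keller--Segel system.

\medskip
\noindent\textbf{Strategy of the proof of Theorem~\ref{thm:Bdd}.}
By Proposition~\ref{prop:local}(ii), only a time-independent entropy bound is required.
From \cite{HL} we take the idea of estimating the coupling terms by $\|u\|_{4/3}^2$ and
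absorbing this quantity into the entropy dissipation. We implement it by adding three basic
energy inequalities. The only sharp constant involved is that of Aubin and Talenti \cite{Au,Ta}:
\begin{equation}\label{eq:Sob}
\|f\|_4\le\sigma\|\N f\|_2\quad\text{for }f\in H^1,\qquad \sigma^4=\frac{6}{(8\pi)^2}.
\end{equation}

\section{Local-in-time solutions}

We first eliminate $v$ and $w$. Put $K(t):=\int_0^tS_1(t-s)S_2(s)\,ds$. By Fubini's theorem,
the last two integral equations give
\begin{equation}\label{eq:v}
v=V+\cK u,\qquad V(t):=S_1(t)v_0+K(t)w_0,\qquad \cK u(t):=\int_0^tK(t-s)u(s)\,ds,
\end{equation}
and the first one becomes
\[
u=\Phi(u):=e^{t\Del}u_0-\cB(u,V+\cK u),\qquad
\cB(u,v)(t):=\int_0^t\N\cdot e^{(t-s)\Del}(u\N v)(s)\,ds.
\]
For $1\le q\le r\le\infty$ and $j=0,1,2$ we have
\begin{equation}\label{eq:heat}
\|\N^je^{t\Del}f\|_r\le Ct^{-\frac j2-\frac2q+\frac2r}\|f\|_q,\qquad
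\|\N^jK(t)f\|_r\le Ce^{-\lm t}\,t^{1-\frac j2-\frac2q+\frac2r}\|f\|_q .
\end{equation}
The first estimate is standard. It implies the second, because $S_1(t-s)S_2(s)$ is the heat
semigroup at time $d_1(t-s)+d_2s\ge t\min\{d_1,d_2\}$, multiplied by a factor at most $e^{-\lm t}$.

Following the method of Weissler and Kato \cite{We,Ka}, we use the scale invariant quantities
\begin{align*}
\|u\|_{X_\tau}&:=\sup_{0<t<\tau}\max\big\{t^{\frac13}\|u(t)\|_{\frac65},\ t^2\|u(t)\|_\infty\big\},\\
\|v\|_{Y_\tau}&:=\sup_{0<t<\tau}\max\big\{t^{\frac16}\|\N v(t)\|_6,\ t^{\frac12}\|\N v(t)\|_\infty\big\}.
\end{align*}
For all data in $Z$,
\begin{equation}\label{eq:o1}
\|e^{t\Del}u_0\|_{X_\tau}+\|V\|_{Y_\tau}+\|K(\tau)w_0\|_{H^2}\longrightarrow0
\qquad\text{as }\tau\to0 .
\end{equation}
Indeed, this is clear for test functions. It extends by density, since by \eqref{eq:heat} and
$\|\N v_0\|_4\le C\|v_0\|_{H^2}$ the left-hand side is at most $C\|(u_0,v_0,w_0)\|_Z$ for $\tau\le1$.

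\begin{lem}\label{lem:fix}
There is $\eta=\eta(d_1,d_2)>0$ with the following property. If $(u_0,v_0,w_0)\in Z$ and
$\tau\in(0,1]$ satisfy
\begin{equation}\label{eq:small}
\|e^{t\Del}u_0\|_{X_\tau}+\|V\|_{Y_\tau}\le\eta,
\end{equation}
then \eqref{eq:sys} has a mild solution on $[0,\tau)$ with $\|v\|_{Y_\tau}<\infty$ and
\begin{equation}\label{eq:ball}
\|u\|_{X_\tau}\le2\eta,\qquad
\sup_{0<t<\tau}\|u(t)\|_p\le2\|u_0\|_p\quad(1\le p\le\infty).
\end{equation}
\end{lem}

\begin{pr}{Lemma~\ref{lem:fix}}
By \eqref{eq:heat} and $\|u\N v\|_1\le\|u\|_{6/5}\|\N v\|_6$,
\begin{equation}\label{eq:low}
\begin{aligned}
\|\N\cK u(t)\|_6&\le C\int_0^t(t-s)^{-\frac56}\|u\|_{\frac65}\,ds,\\
\|\cB(u,v)(t)\|_{\frac65}&\le C\int_0^t(t-s)^{-\frac56}\|u\|_{\frac65}\|\N v\|_6\,ds,
\end{aligned}
\end{equation}
and likewise
\begin{align*}
\|\N\cK u(t)\|_\infty&\le Ct^{-\frac76}\int_0^{t/2}\|u\|_{\frac65}\,ds
 +Ct^{\frac12}\int_{t/2}^t\|u\|_\infty\,ds,\\
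\|\cB(u,v)(t)\|_\infty&\le Ct^{-\frac52}\int_0^{t/2}\|u\|_{\frac65}\|\N v\|_6\,ds
 +C\int_{t/2}^t(t-s)^{-\frac12}\|u\|_\infty\|\N v\|_\infty\,ds,\\
\|\cB(u,v)(t)\|_p&\le C\int_0^t(t-s)^{-\frac12}\|u\|_p\|\N v\|_\infty\,ds .
\end{align*}
Inserting the weights, we find $C_0=C_0(d_1,d_2)\ge1$ such that
\[
\|\cK u\|_{Y_\tau}\le C_0\|u\|_{X_\tau},\qquad
\|\cB(u,v)\|\le C_0\|u\|\,\|v\|_{Y_\tau},
\]
where $\|\cdot\|$ is the norm of either $X_\tau$ or $L^\infty(0,\tau;L^p)$.
Take $\eta:=1/(10C_0^2)$. If $\|u\|_{X_\tau}\le2\eta$, then $C_0\|V+\cK u\|_{Y_\tau}\le3/10$, so that
\begin{equation}\label{eq:Phi}
\|\Phi(u)\|\le\|e^{t\Del}u_0\|+\tfrac3{10}\|u\|.
\end{equation}
Thus $\Phi$ preserves the set of measurable functions satisfying \eqref{eq:ball}, which is
complete for the norm of $X_\tau$. Its Lipschitz constant on this set is at most
$3/10+2\eta C_0^2=1/2$, since
\begin{equation}\label{eq:diff}
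\Phi(\bar u)-\Phi(u)=\cB(u-\bar u,V+\cK u)+\cB(\bar u,\cK(u-\bar u)).
\end{equation}
Let $u$ be the fixed point, and define $v$ by \eqref{eq:v} and $w$ by its integral equation.
By interpolation, $t^{1/2}\|u(t)\|_{4/3}\le2\eta$.

It remains to check continuity in $Z$. By \eqref{eq:heat},
\begin{multline*}
\|\cB(u,v)(t)\|_1+\|\cK u(t)\|_{H^2}+\|w(t)-S_2(t)w_0\|_2\\
\le C\|u\|_{X_t}\int_0^t\Big((t-s)^{-\frac12}s^{-\frac12}+(t-s)^{-\frac23}s^{-\frac13}\Big)ds
\le C\|u\|_{X_t}.
\end{multline*}
The singularities are integrable, so these three Duhamel terms are continuous for $t>0$.
Moreover, \eqref{eq:Phi} on $(0,t)$ and \eqref{eq:o1} show that $\|u\|_{X_t}\to0$ and
$\|K(t)w_0\|_{H^2}\to0$ as $t\to0$. This gives continuity at $t=0$.
\end{pr}

\begin{pr}{Proposition~\ref{prop:local}}
\emph{Uniqueness.} For a mild solution, set $|u|_\tau:=\sup_{0<t<\tau}t^{1/3}\|u(t)\|_{6/5}$.
For any test function $g$, H\"older's inequality gives
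\[
t^{\frac13}\|u(t)-g\|_{\frac65}
\le\|u(t)-g\|_1^{\frac13}\big(t^{\frac12}\|u(t)-g\|_{\frac43}\big)^{\frac23}.
\]
Letting $t\to0$ and then $g\to u_0$ in $L^1$, we see that $|u|_\tau\to0$ as $\tau\to0$
(compare \cite{Br}). For two solutions with the same data, \eqref{eq:low} and \eqref{eq:diff} yield
\[
|u-\bar u|_\tau\le C\big(\|V\|_{Y_\tau}+|u|_\tau+|\bar u|_\tau\big)|u-\bar u|_\tau ,
\]
so they agree for a short time. Mild solutions are continuous, and their time translates are
mild solutions. Hence the two agree as long as both exist.

\smallskip
\emph{Proof of} (i). Let $[0,T)$ be the largest interval carrying a mild solution with
$u,\N v\in L^\infty_{\rm loc}((0,T);L^\infty)$. By \eqref{eq:o1} and Lemma~\ref{lem:fix}, $T>0$.
Suppose that $u\in L^\infty_{\rm loc}((0,T);H^s)$, as is the case for $s=0$. The integral
equations, started from positive times, show that $w$ and then $\N v$ lie in the same space.
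So does $u\N v$, as $H^s\cap L^\infty$ is an algebra. Therefore
$u\in L^\infty_{\rm loc}((0,T);H^{s+1/2})$. By induction $u,v,w$ are locally bounded in every
$H^k$, and the equations give smoothness in time.

Integrating the first integral equation in space gives $\int u(t)\,dx=M$.
With $\phi(a):=\sqrt{a^2+\delta^2}-\delta$ we have $0\le a^2\phi''(a)\le\delta$, whence
\[
\frac d{dt}\int_{\R^4}\phi(u)\,dx=-\int_{\R^4}\phi''(u)\N u\cdot(\N u-u\N v)\,dx
\le\frac\delta4\|\N v\|_2^2 .
\]
Integrating in time and letting $\delta\to0$, we get $\|u(t)\|_1\le M=\int u(t)\,dx$. Thus $u\ge0$.

\smallskip
\emph{Proof of} (ii). We may assume that $T<\infty$ or $\lm>0$, since otherwise there is nothing
to prove. We move the time origin to $t_1$, so that the data lie in every $H^k$.
By \eqref{eq:heat}, $\N V$ is then bounded in $L^6\cap L^\infty$ on $[0,T+1)$.

Let $\ep>0$. Since $\cH(u)$ is bounded and $h(a)/a\to\infty$ as $a\to\infty$, there is $N$ such that
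\begin{equation}\label{eq:split}
\|u(s)\mathbf 1_{\{u(s)>N\}}\|_1\le\ep,\qquad
\|u(s)\mathbf 1_{\{u(s)\le N\}}\|_r\le M+N
\end{equation}
for all $s\in[0,T)$ and $r\in[1,\infty]$. We check \eqref{eq:small} for the data $(u,v,w)(t_0)$,
where $t_0\in(0,T)$ is arbitrary. The corresponding free term
$V_{t_0}(t):=S_1(t)v(t_0)+K(t)w(t_0)$ is the signal at time $t_0+t$ obtained by switching off
the source $u$ in the third equation at time $t_0$. Hence, by \eqref{eq:v},
\[
V_{t_0}(t)=V(t_0+t)+\int_0^{t_0}K(t_0+t-s)u(s)\,ds .
\]
We apply \eqref{eq:heat} with $q=1$ to the first part of $u$ in \eqref{eq:split}, and with $q=r$
to the second. For $r\in\{6,\infty\}$ and $0<t<1$ this gives
\[
\|\N V_{t_0}(t)\|_r\le C+C\ep\int_t^\infty s^{-\frac32+\frac2r}\,ds
+C_\ep\int_0^{T+1}e^{-\lm s}s^{\frac12}\,ds\le C\ep\,t^{-\frac12+\frac2r}+C_\ep .
\]
In the same way, $\|e^{t\Del}u(t_0)\|_r\le C\ep\,t^{-2+2/r}+C_\ep$ for $r\in\{6/5,\infty\}$.
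Consequently, for $\tau\le1$,
\[
\|e^{t\Del}u(t_0)\|_{X_\tau}+\|V_{t_0}\|_{Y_\tau}\le C\ep+C_\ep\tau^{\frac16},
\]
where neither constant depends on $t_0$, and $C$ does not depend on $\ep$. Choose $\ep$ and then
$\tau$ so that the right-hand side is at most $\eta$. Lemma~\ref{lem:fix} and uniqueness now give
\[
T\ge t_0+\tau\quad\text{and}\quad\|u(t_0+\tau/2)\|_\infty\le8\eta\tau^{-2}
\qquad\text{for every }t_0\in(0,T).
\]
Hence $T=\infty$ and, as $u$ is bounded on $[0,\tau/2]$ by (i), it is bounded on $[0,\infty)$.
\end{pr}

\begin{rem}\label{rem:def}
The definition in \cite{HL} also asks that $(u,v,w)$ be continuous in
$L^{4/3}\times W^{2,p}\times W^{1,q}$ for $t>0$, and that $t^{1-2/p}\|v(t)\|_{W^{2,p}}$ and
$t^{3/2-2/q}\|w(t)\|_{W^{1,q}}$ be bounded, where $2<p<4$ and $4p/(p+4)<q<2$.
Omitting these conditions strengthens the uniqueness statement, and nothing is lost for existence.
Indeed, on bounded time intervals, \eqref{eq:heat} gives $\|V(t)\|_{W^{2,p}}\le Ct^{-1+2/p}$ and
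\begin{align*}
\|\cK u(t)\|_{W^{2,p}}&\le C\int_0^t(t-s)^{-\frac32+\frac2p}s^{-\frac12}\,ds\le Ct^{-1+\frac2p},\\
\|w(t)-S_2(t)w_0\|_{W^{1,q}}&\le C\int_0^t(t-s)^{-2+\frac2q}s^{-\frac12}\,ds\le Ct^{-\frac32+\frac2q}.
\end{align*}
For $w_0\in L^1\cap L^2$ the continuity follows as well. All that is left is the weighted bound
on the free term $S_2(t)w_0$, which is a condition on $w_0$ alone and plays no role below.
\end{rem}

\section{Existence of global solutions}

From now on, $(u,v,w)$ is the solution on $[0,T)$ given by Proposition~\ref{prop:local}.
All computations are made for $0<t<T$, where they are justified by part (i) of that proposition.

\subsection{Modified Lyapunov functional}
Define
\[
\cN:=\cH(u)+\frac12\|\pt_tv\|_2^2+\frac{d_1d_2}2\|(1-\Del)v\|_2^2,
\qquad \cF:=\cN-\int_{\R^4}uv\,dx .
\]
Up to lower order terms, $\cF$ is the functional of \cite{HL}, and the next computation is that
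of \cite[Lemma~3.1]{HL} with the dissipation discarded.

\begin{lem}\label{lem:F}
There is $C=C(d_1,d_2,\lm_1,\lm_2)$ such that $d\cF/dt\le C\cN$ on $(0,T)$.
\end{lem}

\begin{pr}{Lemma~\ref{lem:F}}
Applying $\pt_t-d_2\Del+\lm_2$ to the second equation in \eqref{eq:sys} gives
\[
\pt_t^2v+\big(\lm_1+\lm_2-(d_1+d_2)\Del\big)\pt_tv+d_1d_2(1-\Del)^2v=u+Rv,
\]
where $R:=d_1d_2(1-\Del)^2-(\lm_1-d_1\Del)(\lm_2-d_2\Del)$ has order at most two.
We multiply by $\pt_tv$ and drop the nonnegative damping term:
\[
\frac d{dt}\Big(\frac12\|\pt_tv\|_2^2+\frac{d_1d_2}2\|(1-\Del)v\|_2^2\Big)
-\int_{\R^4}u\,\pt_tv\,dx\le\|Rv\|_2\|\pt_tv\|_2\le C\cN .
\]
Next, let $\ell:=\log(1+u)=h'(u)$. Then $\N u-u\N v=u\N(\ell-v)+\N\ell$, so that
\begin{align*}
\frac d{dt}\cH(u)-\int_{\R^4}v\,\pt_tu\,dx
&=-\int_{\R^4}u|\N(\ell-v)|^2\,dx-\int_{\R^4}\N\ell\cdot(\N\ell-\N v)\,dx\\
&\le\frac14\|\N v\|_2^2\le C\cN .
\end{align*}
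The lemma follows by adding the two inequalities.
\end{pr}

\subsection{Entropy estimate}
The value of the threshold comes from the following lemma.

\begin{lem}\label{lem:dual}
For $0<\beta<32\pi^2$ there is $c_\beta>0$ such that, for $0\le f\in L^1\cap L^2$ and $g\in H^2$,
\[
\Big(\int_{\R^4}fg\,dx\Big)^2\le\frac{\|f\|_1}{\beta}\big(\cH(f)+c_\beta\big)\|(1-\Del)g\|_2^2 .
\]
\end{lem}

\begin{pr}{Lemma~\ref{lem:dual}}
The operator $(1-\Del)^{-2}=\int_0^\infty se^{-s}e^{s\Del}\,ds$ is convolution with
\[
\Gamma(x)=\frac1{16\pi^2}\int_0^\infty e^{-s-\frac{|x|^2}{4s}}\,\frac{ds}s,
\]
which is positive, radially decreasing and of integral one. For $|x|\le1$, the intervals
$(0,|x|^2)$, $(|x|^2,1)$ and $(1,\infty)$ contribute at most $4$, $2\log(1/|x|)$ and $1$ to the
last integral. Thus $e^{\beta\Gamma(x)}\le C|x|^{-\beta/(8\pi^2)}$ for $|x|\le1$, while
$e^{\beta\Gamma}-1\le C\Gamma$ for $|x|\ge1$. As $\beta/(8\pi^2)<4$,
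\[
c_\beta:=\int_{\R^4}(e^{\beta\Gamma}-1)\,dx<\infty .
\]
The convex conjugate of $h$ is $e^b-1-b$, so $ab\le h(a)+e^b-1$ for $a,b\ge0$. Taking $a=f(y)$
and $b=\beta\Gamma(x-y)$ and integrating in $y$, we obtain $\beta\,\Gamma*f\le\cH(f)+c_\beta$. Hence
\[
\|(1-\Del)^{-1}f\|_2^2=\int_{\R^4}f\,(\Gamma*f)\,dx\le\frac{\|f\|_1}\beta\big(\cH(f)+c_\beta\big).
\]
It remains to note that $|\int fg\,dx|\le\|(1-\Del)^{-1}f\|_2\|(1-\Del)g\|_2$.
\end{pr}

\begin{pr}{Theorem~\ref{thm:GE}}
By \eqref{eq:mass}, we can fix $\beta\in(0,32\pi^2)$ such that
$\theta:=\sqrt{M/(2\beta d_1d_2)}<1$. Lemma~\ref{lem:dual} gives
\[
\int_{\R^4}uv\,dx\le2\theta\big(\cH(u)+c_\beta\big)^{\frac12}
\Big(\frac{d_1d_2}2\|(1-\Del)v\|_2^2\Big)^{\frac12}\le\theta(\cN+c_\beta).
\]
Together with Lemma~\ref{lem:F}, this yields
\[
(1-\theta)\cN\le\cF+c_\beta,\qquad \frac d{dt}(\cF+c_\beta)\le\frac C{1-\theta}(\cF+c_\beta).
\]
If $T$ were finite, Gronwall's lemma would bound $\cH(u)\le\cN$ on $[T/2,T)$, contradicting
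Proposition~\ref{prop:local}(ii). Hence $T=\infty$. Uniqueness and regularity are part of the
same proposition.
\end{pr}

\section{Boundedness of solutions}

We now make the assumptions of Theorem~\ref{thm:Bdd}, so that $T=\infty$ and $\lm>0$. Set
\[
\cE:=\frac{d_2}2\|\Del v\|_2^2+\frac1{2d_1}\|w\|_2^2,\qquad
\cI:=\int_{\R^4}\frac{|\N u|^2}{1+u}\,dx .
\]

\begin{prop}\label{prop:L}
There are $c,C>0$ such that, for all $t>0$,
\[
\frac d{dt}\big(\cH(u)+\cE\big)+c\big(\cH(u)+\cE\big)\le C .
\]
\end{prop}

\begin{pr}{Proposition~\ref{prop:L}}
With $\sigma$ as in \eqref{eq:Sob}, let
\[
y:=\frac{\sigma\|u\|_{4/3}}{\sqrt{d_1d_2}},\qquad
\xi:=\sqrt{d_1d_2}\,\|\N\Del v\|_2,\qquad
\zeta:=\sqrt{d_2/d_1}\,\|\N w\|_2 .
\]
We test the three equations of \eqref{eq:sys} with $\log(1+u)$, $d_2\Del^2v$ and $w/d_1$,
respectively. Using $0\le u-\log(1+u)\le u$, H\"older's inequality and \eqref{eq:Sob}, we get
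\begin{align*}
\frac d{dt}\cH(u)+\cI&=-\int_{\R^4}\big(u-\log(1+u)\big)\Del v\,dx\le y\xi,\\
\frac{d_2}2\frac d{dt}\|\Del v\|_2^2+d_2\lm_1\|\Del v\|_2^2+\xi^2
&=-d_2\int_{\R^4}\N\Del v\cdot\N w\,dx\le\xi\zeta,\\
\frac1{2d_1}\frac d{dt}\|w\|_2^2+\frac{\lm_2}{d_1}\|w\|_2^2+\zeta^2
&=\frac1{d_1}\int_{\R^4}uw\,dx\le\zeta y .
\end{align*}
Since $y\xi+\xi\zeta+\zeta y\le y^2+\xi^2+\zeta^2$, summation gives
\begin{equation}\label{eq:sum}
\frac d{dt}\big(\cH(u)+\cE\big)+\cI+2\lm\cE\le y^2 .
\end{equation}
The function $\psi:=\sqrt{1+u}-1$ satisfies $u=\psi^2+2\psi$, $\cI=4\|\N\psi\|_2^2$ and
$0\le\psi\le\min\{u,u^{1/2}\}\le u^{3/4}$. By H\"older's inequality and \eqref{eq:Sob},
\begin{equation}\label{eq:43}
\|u\|_{\frac43}\le\|\psi\|_2\|\psi\|_4+2\|\psi\|_{\frac43}
\le\frac\sigma2\sqrt{M\cI}+2M^{\frac34}.
\end{equation}
Condition \eqref{eq:mass2} says exactly that $\sigma^4M/(4d_1d_2)<1$. Hence
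$y^2\le(1-\delta)\cI+C$ for some $\delta>0$. Finally, $h(a)\le a\log(1+a)\le3a^{4/3}$, so
\eqref{eq:43} also gives $\cH(u)\le C(1+\cI)$. Inserting these two bounds in \eqref{eq:sum}
proves the claim.
\end{pr}

\begin{pr}{Theorem~\ref{thm:Bdd}}
Let $t_1>0$. By Proposition~\ref{prop:L}, $\cH(u)$ is bounded on $[t_1,\infty)$.
By Proposition~\ref{prop:local}, $u$ is then bounded there in $L^1\cap L^\infty$.
For $t_0\ge0$, the integral equations give
\[
\sup_{t\ge t_0}\|w(t)\|_p\le\|w(t_0)\|_p+\frac1\lm\sup_{t\ge t_0}\|u(t)\|_p,\qquad
\sup_{t\ge t_0}\|v(t)\|_p\le\|v(t_0)\|_p+\frac1\lm\sup_{t\ge t_0}\|w(t)\|_p .
\]
The choices $(t_0,p)=(0,1)$ and $(t_0,p)=(t_1,\infty)$, followed by interpolation, prove the
first assertion. If the data belong to $L^p$, then \eqref{eq:ball} bounds $\|u(t)\|_p$ near
$t=0$ as well, and the choice $t_0=0$ proves the second.
\end{pr}

\begin{thebibliography}{99}

\bibitem{Ad} D.~R. Adams, \emph{A sharp inequality of J.~Moser for higher order derivatives},
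Ann. of Math. (2) \textbf{128} (1988), 385--398.

\bibitem{Au} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev},
J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BL} X.~Bai and S.~Liu, \emph{A new criterion to a two-chemical substances chemotaxis
system with critical dimension}, Discrete Contin. Dyn. Syst. Ser. B \textbf{23} (2018), 3717--3721.

\bibitem{BDP} A.~Blanchet, J.~Dolbeault and B.~Perthame, \emph{Two-dimensional Keller--Segel model:
optimal critical mass and qualitative properties of the solutions},
Electron. J. Differential Equations (2006), No.~44.

\bibitem{Br} H.~Brezis, \emph{Remarks on the preceding paper by M.~Ben-Artzi ``Global solutions of
two-dimensional Navier--Stokes and Euler equations''},
Arch. Rational Mech. Anal. \textbf{128} (1994), 359--360.

\bibitem{BM} H.~Brezis and F.~Merle, \emph{Uniform estimates and blow-up behavior for solutions of
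$-\Delta u=V(x)e^u$ in two dimensions},
Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

\bibitem{CC} V.~Calvez and L.~Corrias, \emph{The parabolic-parabolic Keller--Segel model in $\R^2$},
Commun. Math. Sci. \textbf{6} (2008), 417--447.

\bibitem{CL} E.~Carlen and M.~Loss, \emph{Competing symmetries, the logarithmic HLS inequality and
Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.

\bibitem{FS1} K.~Fujie and T.~Senba, \emph{Application of an Adams type inequality to a two-chemical
substances chemotaxis system}, J. Differential Equations \textbf{263} (2017), 88--148.

\bibitem{FS2} K.~Fujie and T.~Senba, \emph{Blowup of solutions to a two-chemical substances chemotaxis
system in the critical dimension}, J. Differential Equations \textbf{266} (2019), 942--976.

\bibitem{Ho1} T.~Hosono, \emph{Global existence for the fully parabolic Keller--Segel system with
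critical mass on the plane}, arXiv:2602.03768.

\bibitem{Ho2} T.~Hosono, \emph{Boundedness of radial solutions to the parabolic-parabolic
Keller--Segel system on the plane with subcritical mass}, arXiv:2610.28230.

\bibitem{HL} T.~Hosono and Ph.~Lauren\c{c}ot, \emph{Global existence and boundedness of solutions to a
fully parabolic chemotaxis system with indirect signal production in $\R^4$}, arXiv:2404.01724.

\bibitem{JL} W.~J\"ager and S.~Luckhaus, \emph{On explosions of solutions to a system of partial
differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. \textbf{329} (1992), 819--824.

\bibitem{Ka} T.~Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with
applications to weak solutions}, Math. Z. \textbf{187} (1984), 471--480.

\bibitem{KS} E.~F. Keller and L.~A. Segel, \emph{Initiation of slime mold aggregation viewed as an
instability}, J. Theoret. Biol. \textbf{26} (1970), 399--415.

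\bibitem{MLL} X.~Mao, M.~Liu and Y.~Li, \emph{Logarithmic energy--dissipation estimates for radial
chemotaxis systems in critical dimensions}, arXiv:2611.37285.

\bibitem{Mi} N.~Mizoguchi, \emph{Global existence for the Cauchy problem of the parabolic-parabolic
Keller--Segel system on the plane},
Calc. Var. Partial Differential Equations \textbf{48} (2013), 491--505.

\bibitem{Na} T.~Nagai, \emph{Global existence and decay estimates of solutions to a parabolic-elliptic
system of drift-diffusion type in $\R^2$}, Differential Integral Equations \textbf{24} (2011), 29--68.

\bibitem{Ta} G.~Talenti, \emph{Best constant in Sobolev inequality},
Ann. Mat. Pura Appl. (4) \textbf{110} (1976), 353--372.

\bibitem{Wei} D.~Wei, \emph{Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel
equation}, J. Funct. Anal. \textbf{274} (2018), 388--401.

\bibitem{We} F.~B. Weissler, \emph{Local existence and nonexistence for semilinear parabolic equations
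in $L^p$}, Indiana Univ. Math. J. \textbf{29} (1980), 79--102.

\end{thebibliography}

\end{document}
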